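# Sum Capacity of the Massive-Array Uplink with Unknown Channels: Power Control Replaces Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract—** We study the first hop of a multipair relay system, in which $K$ single-antenna sources transmit to an $N$-antenna array over Rayleigh fading with coherence interval $T$. Nobody knows the channels in advance, and no pilot structure or receiver is imposed. For $K\ge T$ and any fixed signal-to-noise ratio (SNR), we find the sum capacity per coherence symbol in closed form as $T$ and $N/T$ grow. It is attained by $T$ sources that use independent Gaussian codebooks, no pilots, and an explicit unequal power allocation. If $N/T^3\to\infty$, the total gap between this scheme and full cooperation among arbitrarily many sources tends to zero, although the capacity is of order $T\log N$. The Shamai–Marzetta conjecture that $T$ sources suffice therefore holds asymptotically for massive arrays. For $K<T$, we determine the large-array sum capacity up to a vanishing error per source under an explicit condition. The condition holds for every load $K/T<1/2$ above a finite SNR.

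## I. Introduction

A massive array can separate many terminals, but it must learn their channels within each coherence interval. The usual analysis fixes orthogonal pilots and linear processing and computes an achievable rate [2]. Ngo, Suraweera, Matthaiou and Larsson [1] did this for a multipair full-duplex relay. They showed that large arrays suppress loop interference, and they optimized the source powers for their scheme. Such rates do not reveal the capacity of the link, the number of sources worth serving, or the best powers when the scheme itself is free.

For a single multi-antenna transmitter, the structure of the optimal input is known [3], and so are high-SNR expansions of the capacity [4], [5]. For many receive antennas, Yang and Combes [6] extended the asymptotics of Clarke and Barron [7] and showed that, under a peak constraint and regularity conditions, a tilted Jeffreys prior is optimal. These results let the transmit antennas cooperate.

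Separate sources must send independent signals, which makes the optimization nonconvex. Shamai and Marzetta [8] conjectured that $T$ sources suffice to attain the sum capacity, and they asked what independence costs. Independent Gaussian inputs of equal power were evaluated in [9]. Devassy et al. [10] gave finite-SNR bounds and observed numerically that cooperation gains little in their examples. We know of no published matching bounds at a fixed SNR.

In this paper, we show that independent sources can reproduce the optimal cooperative input, as seen by the array, by power control alone. Our contributions are as follows.

1. For $K\ge T$, we bound the sum capacity on both sides for all $N\ge T$ and all SNRs. The total cost of independence vanishes when $T$ and $N/T^3$ grow.
2. We obtain the limiting capacity and an optimal power allocation in closed form. The powers are unequal even when the sources are statistically identical.
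3. For $K<T$, we give an explicit condition under which independent sources again attain the cooperative capacity to first order. It covers every load allowed in [1], namely $K/T<1/2$, above a finite SNR.

The cooperative benchmark follows the principle of [6], [7]. We prove the versions we need because our inputs are unbounded and can be singular. The new step is attaining that benchmark without cooperation. A related phenomenon in free probability is the infinite divisibility of certain equilibrium measures [11].

*Notation:* Logarithms are natural. We write $h$ for differential entropy, $D$ for relative entropy, $\psi$ for the digamma function, and $\Delta(a)=\prod_{i<j}(a_i-a_j)$. Norms and volumes on Hermitian matrices are those of the Frobenius inner product, unless marked otherwise.

## II. System Model

### A. Received Signal

In one coherence interval, source $k$ sends $x_k\in\mathbb C^T$ and the relay receives
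$$Y=\sum_{k=1}^K g_kx_k^H+N_{\tt R}\in\mathbb C^{N\times T}. \tag{1}$$
The entries of the $g_k$ and of $N_{\tt R}$ are i.i.d. $\mathcal{CN}(0,1)$ and are redrawn in every interval. Large-scale fading is absorbed into $x_k$, and the total received power satisfies $\sum_k\mathbb E\|x_k\|^2\le T\rho$.

This is the first hop of [1]. If the loop channel is redrawn every symbol and the relay's transmit vector has constant norm, loop interference is white Gaussian noise. It then simply divides $\rho$ by $1+p_{\tt R}\sigma_{\tt LI}^2$, where $p_{\tt R}$ is the relay power and $\sigma_{\tt LI}^2$ is the loop gain.

Put $A=\sum_kx_kx_k^H$ and $\Sigma=I+A$. The sample covariance $S=Y^HY/N$ is a sufficient statistic. In distribution,
$$S=\Sigma^{1/2}W\Sigma^{1/2},$$
where $NW$ is an independent standard complex Wishart matrix with $N$ degrees of freedom. Let $w_{\min}$ and $w_{\max}$ be the extreme eigenvalues of $W$.

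### B. Sum Capacity

The sum capacity, in nats per channel use, is [12]
$$C_K=\frac1T\sup I(x_1,\dots,x_K;Y\mid Q).$$
The inputs are independent given the time-sharing variable $Q$. Dropping independence gives the cooperative capacity $C_K^{\rm co}\ge C_K$.

A *Gaussian profile* $v=(v_1,\dots,v_K)$ consists of independent inputs $x_k\sim\mathcal{CN}(0,v_kI_T)$. It involves no pilots.

For a random positive definite matrix, let $h_*(S)=h(S)-T\,\mathbb E\log\det S$. This is the entropy relative to the measure $\det(S)^{-T}dS$, which is invariant under congruence and inversion. For $N\ge T$, invariance gives
$$I(x_1,\dots,x_K;Y)=h_*(S)-h_*(W). \tag{2}$$
The Wishart density and Stirling's formula give
$$h_*(W)=\frac{T(T-1)}2\log2\pi+\sum_{j=0}^{T-1}\big[\log\Gamma(N-j)-N\psi(N-j)+N\big]=\frac{T^2}2\log\frac{2\pi e}N+O\Big(\frac{T^3}N\Big), \tag{3}$$
where the last expression holds for $N\ge2T$.

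## III. The Cooperative Benchmark with Large Arrays

### A. Many Receive Antennas

For $K\le T$, let $\mathcal M_K$ be the manifold of positive semidefinite $T\times T$ matrices of rank $K$. Its dimension is $d=2KT-K^2$. For $\lambda>0$, define the probability density
$$q_\lambda(A)=\frac{e^{-\lambda\operatorname{tr}A}\det(I+A)^{-T}}{J(\lambda)},\qquad A\in\mathcal M_K. \tag{4}$$
In terms of the ordered positive eigenvalues $a$ and uniformly distributed eigenvectors,
$$dA=\frac{\omega_T}{\omega_{T-K}}\Delta(a)^2\prod_ia_i^{2(T-K)}da,\qquad \omega_n=\frac{(2\pi)^{n(n-1)/2}}{\prod_{j<n}j!}. \tag{5}$$
Here $\log\omega_n=\frac{n^2}2\log\frac{2\pi}n+\frac34n^2+O(n\log n)$.

**Proposition 1.** *Fix $K<T$ and $\rho,\lambda>0$, and put*
$$L_N=\frac d2\log\frac N{2\pi e}+\log J(\lambda)+\lambda T\rho .$$
*As $N\to\infty$, we have $TC_K^{\rm co}\le L_N+o(1)$. A Gaussian profile with positive entries summing to $\rho$ has mutual information $L_N-D(P_A\|q_\lambda)+o(1)$.*

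*Proof:* See Appendix A.

The task is thus to make a sum of independent rank-one matrices resemble $q_\lambda$.

### B. Long Coherence Intervals

It is convenient to parametrize the load and the SNR by two numbers $0\le a_-<a_+$. Set
$$c=\frac1{\sqrt{(1+a_-)(1+a_+)}},\qquad \ell=\frac{2(1+c)}{a_-+a_+},\qquad \kappa=1-\frac{\ell+c}2\sqrt{a_-a_+}, \tag{6}$$
$$\mu(dx)=\frac{\ell x+\ell+c}{2\pi x(1+x)}\sqrt{(x-a_-)(a_+-x)}\,dx\ \text{ on }[a_-,a_+],\qquad \rho=\int x\,d\mu . \tag{7}$$
Define
$$\mathcal E(\mu)=\iint\log|x-y|\,d\mu\,d\mu+\int\big[2(1-\kappa)\log x-\log(1+x)\big]d\mu .$$

**Proposition 2.** *The measure $\mu$ has mass $\kappa$. Let $K\le T$, $K/T\to\kappa$ and $\lambda=T\ell$, with $K=T$ if $\kappa=1$. Under $q_\lambda$, the measure $\frac1T\sum_i\delta_{a_i}$ converges weakly to $\mu$ in probability, and $\frac1T\mathbb E\operatorname{tr}A\to\rho$. Moreover,*
$$\frac1{T^2}\Big[\log J(\lambda)+\lambda T\rho-\log\frac{\omega_T}{\omega_{T-K}}\Big]\to\mathcal E(\mu).$$

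*Proof:* See Appendix B.

## IV. Sum Capacity Analysis

### A. At Least $T$ Sources

Take $q_\lambda$ on $\mathcal M_T$, with the unique $\lambda$ for which $\mathbb E\operatorname{tr}A=T\rho$. Put
$$C_0=\frac{\log J(\lambda)+\lambda T\rho-h_*(W)}T,\qquad \eta=\mathbb E\log^+\frac1{w_{\min}}.$$
As time-sharing variable, draw the ordered eigenvalues $a'_1,\dots,a'_T$ of a matrix with law $q_\lambda$. Activate $T$ sources with the Gaussian profile
$$v_k=\frac1{\lambda(1+a_k')}. \tag{8}$$

**Theorem 1.** *For all $K\ge T$, $N\ge T$ and $\rho>0$,*
$$C_0-\frac12\log\Big(1+\frac1T+V\Big)\le C_T\le C_K\le C_K^{\rm co}\le C_0+\frac{\log2}T+2T\Big(1+\frac1\rho\Big)\eta . \tag{9}$$
*The scheme (8) achieves the lower bound. One may always take $V=\rho$. If $T\ge\rho(1+\rho)$, one may also take*
$$V=\big(3+\log(1+T\rho)\big)\sqrt{\rho(1+\rho)/T}.$$
*Finally, $\eta=O(\sqrt{T/N})$ as $N/T\to\infty$.*

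*Proof:* See Appendix C.

**Corollary 1.** *Fix $\rho>0$, and let $c\in(0,1)$ be the unique solution of*
$$\rho=\frac{(1-c)(1+4c-c^2)}{8c^2}. \tag{10}$$
*If $T\to\infty$ and $N/T\to\infty$, then, uniformly in $K\ge T$,*
$$\boxed{\ \frac{C_K}T=\frac12\log\frac{N(1-c)^2}{4cT}+\frac{1-2c-c^2}8+o(1).\ } \tag{11}$$
*If also $N/T^3\to\infty$, then $\sup_{K\ge T}\,(C_K^{\rm co}-C_T)\to0$.*

*Proof:* See Appendix C.

**Remark 1.** The last statement concerns the total rate. In this limit, additional sources and full cooperation together gain less than any fixed fraction of a bit. We make no claim of exact equality at finite $N$ and $T$.

### B. Fewer Than $T$ Sources

For $0<a_-<a_+$, put
$$t_0=\sqrt{\frac{a_-}{a_+}},\qquad t_1=\sqrt{\frac{1+a_-}{1+a_+}},\qquad \varphi(t)=\frac{(t^2-t_0^2)^2}{(t^2+t_0^2)(t+t_1)^2}.$$

**Theorem 2.** *Let $\kappa$, $\mu$ and $\rho$ be given by (6)–(7). Suppose that*
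$$\varphi(t)>\varphi(-1)\quad\text{for some }t\in(-t_0,0). \tag{12}$$
*Let $N\to\infty$, and then let $T\to\infty$ with $K/T\to\kappa$. Both $C_K/T$ and $C_K^{\rm co}/T$ equal*
$$\frac KT\Big(1-\frac K{2T}\Big)\log\frac NT+\mathcal E(\mu)+\frac{\kappa(2-\kappa)}4+\frac{(1-\kappa)^2}2\log(1-\kappa)+o(1). \tag{13}$$
*A deterministic Gaussian profile achieves this value. For each $\kappa\in(0,1/2)$, every sufficiently large $\rho$ arises from parameters satisfying (12).*

*Proof:* See Appendix D.

**Remark 2.** With $2K$ pilot symbols, the first-hop rates of [1] grow as $K(1-2K/T)\log N$. The capacity (13) grows as $K(1-K/(2T))\log N$.

## V. Performance Evaluation

### A. Power Allocation

By Proposition 2, the scaled powers $Tv_k$ in (8) are asymptotically distributed as $1/(\ell(1+x))$ with $x\sim\mu$. They fill the interval
$$\Big[\frac{1-c}2,\ \frac{1-c}{2c^2}\Big].$$
The strongest source is therefore about $c^{-2}$ times stronger than the weakest.

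Individual power limits can be met by time sharing. If $K\ge T$ and source $k$ may use received power $P_k$, put $\rho=\sum_kP_k$ and suppose that $\max_kP_k\le\rho/T$. Choose the active set with inclusion probabilities $TP_k/\rho$, and assign the powers (8) in random order. Source $k$ then uses average power $P_k$, so the bounds on $C_K$ in (9) and the formula (11) still hold. In Theorem 2, random ordering gives every source average power $\rho/K$.

### B. Numerical Examples

The table lists the limit of $C_K/T-\frac12\log(N/T)$ for $K\ge T$. For comparison, it also lists the value for $T$ Gaussian sources of equal power. Replacing $\mu$ by the Marchenko–Pastur law gives this value as $\log\rho-\frac14-2\log\frac{1+r}2+\frac{(r-1)^2}{4\rho}$, where $r=\sqrt{1+4\rho}$.

| $c$ | $\rho$ | Capacity | Equal powers | Power spread |
|---|---|---|---|---|
| $1/2$ | 0.69 | −1.071 | −1.074 | 6 dB |
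| $1/4$ | 2.91 | −0.233 | −0.268 | 12 dB |
| $1/8$ | 10.4 | 0.305 | 0.175 | 18 dB |
| $1/32$ | 139 | 1.125 | 0.584 | 30 dB |

For $K<T$, take $a_-=125$ and $a_+=320$. Then $\kappa\approx0.051$ and $\rho\approx10.8$. Condition (12) holds, because $\varphi(-1/2)\approx1.929$ and $\varphi(-1)\approx1.914$. This is about the load used in [1] ($K=10$, $T=200$), with an SNR near 0 dB per source.

## VI. Conclusion

We determined the large-array sum capacity of the uplink with unknown channels for $K\ge T$ at every SNR, and for $K<T$ under condition (12). In both cases, independent Gaussian codebooks with unequal powers match full cooperation. Our results do not give the exact capacity at a fixed ratio $N/T$, or for $K<T$ when (12) fails. They also do not treat the second hop of the relay.

## Appendix

### A. Proof of Proposition 1

Let $\sigma_i$ and $y_i$ be the decreasing eigenvalues of $\Sigma$ and $S$. Ostrowski's inequality gives $w_{\min}\sigma_i\le y_i\le w_{\max}\sigma_i$. Put $n=T-K$.

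*1) Upper bound.* Let $u_i$ be the eigenvectors of $S$. Define
$$\hat A=\sum_{i\le K}(y_i-y_T)u_iu_i^H,$$
and let $B$ be the restriction of $S$ to $\ker\hat A$. The map $S\mapsto(\hat A,B)$ is injective. By (5),
$$dS=\prod_{i\le K<j}\Big(\frac{y_i-y_j}{y_i-y_T}\Big)^2d\hat A\,dB\le d\hat A\,dB .$$
Hence $h(S)\le h(\hat A)+h(B\mid\hat A)$. We also have
$$h(\hat A)=\log J(\lambda)+\lambda\,\mathbb E\operatorname{tr}\hat A+T\,\mathbb E\log\det(I+\hat A)-D(P_{\hat A}\|q_\lambda),$$
$$h(B\mid\hat A)\le\frac{n^2}2\log\frac{2\pi}N+\frac N2\mathbb E\|B-I\|^2,$$
$$\operatorname{tr}\hat A\le\operatorname{tr}S-Tw_{\min},\qquad \det S\ge\min(1,w_{\min})^T\det(I+\hat A).$$
Substituting into (2) and (3) gives, uniformly over all inputs,
$$I\le L_N-D(P_{\hat A}\|q_\lambda)+\tfrac12\big(N\,\mathbb E\|B-I\|^2-n^2\big)+o(1). \tag{14}$$

Since $\sigma_j=1$ for $j>K$, the eigenvalues of $B$ lie in $[w_{\min},w_{\max}]$. Thus $N\|B-I\|^2$ is uniformly integrable. If the divergence in (14) tends to infinity along a subsequence, the claimed bound is immediate there.

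It remains to consider subsequences with bounded divergence. Then $\hat A$ is tight in $\mathcal M_K$. Since $\hat A-A\to0$ in probability, the $K$th eigenvalue of $A$ stays away from zero in probability. By perturbation theory, the eigenvalues of $B$ differ by $O_P(1/N)$ from those of the compression of $S$ to $\ker A$. That compression is a normalized $n\times n$ Wishart matrix $W_n$, and $N\,\mathbb E\|W_n-I\|^2=n^2$. The bracket in (14) therefore tends to zero, which proves the bound on $C_K^{\rm co}$.

For a fixed Gaussian profile, lower semicontinuity of divergence also gives $I\le L_N-D(P_A\|q_\lambda)+o(1)$.

*2) Lower bound.* We use the variational inequality $I\ge h(A)+\mathbb E\log r(A\mid Y)$, valid for any conditional density $r$ on $\mathcal M_K$ [13].

Let $\tilde A$ be a nearest positive semidefinite matrix of rank at most $K$ to $S-I$. Then $\|\tilde A-A\|\le2\|S-\Sigma\|$. Fix $L>1$, and let $\tilde\Sigma$ be $I+\tilde A$ with its eigenvalues clipped at $L$. Take
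$$r(A'\mid Y)=\mathcal N^{-1}\exp\Big(-\frac N2\operatorname{tr}\big[(\tilde\Sigma^{-1}(A'-\tilde A))^2\big]\Big).$$

The set $\mathcal M_K$ is semialgebraic, so its volume in any ball of radius $s$ is $O(s^d)$ [14]. Hence $N^{d/2}\mathcal N$ is bounded. Write $\sigma_i^L=\min(\sigma_i,L)$. Laplace's method gives
$$(N/2\pi)^{d/2}\mathcal N\to\prod_i(\sigma_i^L)^T\quad\text{in probability}.$$

To first order, $\tilde A-A$ is the projection of $S-\Sigma$ onto the tangent space of $\mathcal M_K$. In the eigenbasis of $\Sigma$, this space consists of the $d$ entries with $\min(i,j)\le K$. The entries of $\sqrt N(S-\Sigma)$ are asymptotically Gaussian with variances $\sigma_i\sigma_j$, and $N\|S-\Sigma\|^2$ is uniformly integrable. With Fatou's lemma, we obtain
$$\liminf_N\Big[I-\frac d2\log\frac N{2\pi}\Big]\ge h(A)-T\,\mathbb E\sum_i\log\sigma_i^L-\frac12\mathbb E\sum_{\min(i,j)\le K}\frac{\sigma_i\sigma_j}{\sigma_i^L\sigma_j^L}.$$
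As $L\to\infty$, the right side tends to $h(A)-T\,\mathbb E\log\det\Sigma-d/2$. By (4), this equals $\log J(\lambda)+\lambda T\rho-D(P_A\|q_\lambda)-d/2$. ∎

### B. Proof of Proposition 2

Define
$$G(x)=\frac12\Big[\ell+\frac1{1+x}-\frac{\ell x+\ell+c}{x(1+x)}\sqrt{(x-a_-)(x-a_+)}\Big], \tag{15}$$
where the root behaves like $x$ at infinity. By (6), the pole at $-1$ cancels, the residue at $0$ is $1-\kappa$, and $G(x)\sim1/x$. The jump across $[a_-,a_+]$ gives the density (7). Hence $G$ is the Cauchy transform of the probability measure $(1-\kappa)\delta_0+\mu$, and $\mu$ has mass $\kappa$.

Consider the effective potential
$$2\int\log|x-y|\,d\mu(y)+2(1-\kappa)\log x-\log(1+x)-\ell x .$$
Its derivative is $2\operatorname{Re}G-\ell-1/(1+x)$. This is positive on $(0,a_-)$, zero on $(a_-,a_+)$, and negative beyond $a_+$. So $\mu$ satisfies the Euler–Lagrange conditions. It is the unique maximizer of $\mathcal E(\cdot)-\ell\int x$ among measures of mass $\kappa$ on $[0,\infty)$.

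By (4) and (5), the eigenvalues form a unitary ensemble with this external field. The standard large-deviation theorem for such ensembles [15, Ch. 5] states that the empirical measure converges to the maximizer, and that $T^{-2}$ times the log-partition function converges to the maximum. The log-partition function is convex in $\ell$, and its limit is differentiable because the maximizer is unique. The derivatives therefore converge, which gives $\frac1T\mathbb E\operatorname{tr}A\to\rho$. ∎

### C. Proofs of Theorem 1 and Corollary 1

*1) The multiplier.* Differentiating $J$ under the change of variables $A\mapsto sA$ gives
$$\lambda\,\mathbb E\operatorname{tr}A+T\,\mathbb E\operatorname{tr}[A(I+A)^{-1}]=T^2. \tag{16}$$
When $\mathbb E\operatorname{tr}A=T\rho$, Jensen's inequality yields
$$\frac T{\rho(1+\rho)}\le\lambda\le\frac T\rho .$$
The mean is continuous and strictly decreasing in $\lambda$, so these bounds also show that the required $\lambda$ exists and is unique. Write $H=\log J(\lambda)+\lambda T\rho$. This equals $h_*(I+A)$ under $q_\lambda$.

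*2) Converse.* Let
$$\tilde J(\lambda)=e^{-\lambda T}J(\lambda)=\int_{S\succeq I}e^{-\lambda\operatorname{tr}S}\det(S)^{-T}dS,\qquad M=\lambda T+T^2 .$$
By (16), $-d\log\tilde J/d\log\lambda'\le M$ for $\lambda'\le\lambda$. Hence $\tilde J(s\lambda)\le s^{-M}\tilde J(\lambda)$ for $0<s\le1$. With $y_T$ the least eigenvalue of $S$, scale invariance gives
$$\int\min(1,y_T)^{2M}e^{-\lambda\operatorname{tr}S}\frac{dS}{\det(S)^T}=\int_0^12Ms^{2M-1}\tilde J(s\lambda)\,ds\le2\tilde J(\lambda).$$

Normalize this integrand and use it as a reference density. For every input, $y_T\ge w_{\min}$ and $\mathbb E\operatorname{tr}S\le T(1+\rho)$. Nonnegativity of divergence then gives
$$h_*(S)\le H+\log2+2M\eta .$$
Since $M\le T^2(1+1/\rho)$, (2) gives the upper bound in (9).

For large $N/T$, standard concentration [16, Sec. 4.6] gives $\mathbb E\|W-I\|_{\rm op}=O(\sqrt{T/N})$ and $\Pr(w_{\min}<1/2)\le e^{-\Omega(N)}$. Outside this event, $\log^+(1/w_{\min})\le2\|W-I\|_{\rm op}$. On it, use the Cauchy–Schwarz inequality and
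$$\mathbb E\big(\log^+(1/w_{\min})\big)^2\le\mathbb E\operatorname{tr}W^{-1}=\frac{TN}{N-T}.$$
Thus $\eta=O(\sqrt{T/N})$.

*3) The scheme (8) produces $q_\lambda$ exactly.* The Wishart integral gives
$$\det(I+A)^{-T}\propto\int_{B\succeq0}e^{-\operatorname{tr}B(I+A)}dB .$$
So $q_\lambda$ is the $A$-marginal of the joint density proportional to
$$\exp(-\lambda\operatorname{tr}A-\operatorname{tr}B-\operatorname{tr}AB).$$

Given $B$, the matrix $A$ is Wishart with $T$ degrees of freedom and covariance $(\lambda I+B)^{-1}$. The marginal density of $B$ is proportional to $e^{-\operatorname{tr}B}\det(\lambda I+B)^{-T}$. Hence $B/\lambda$ also has law $q_\lambda$, and the eigenvalues of that covariance are distributed as (8).

Let $Z$ be a square standard Gaussian matrix. The matrices
$$\operatorname{diag}(v)^{1/2}Z^HZ\operatorname{diag}(v)^{1/2}\quad\text{and}\quad Z\operatorname{diag}(v)Z^H$$
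have the same eigenvalues. The first is the Wishart matrix just described, in the eigenbasis of $B$. The second is $\sum_kx_kx_k^H$ for the profile $v$, and it is unitarily invariant. Averaged over $v$, it therefore has law $q_\lambda$. In particular, the power constraint holds and $\sum_k\mathbb Ev_k=\rho$.

*4) The rate of the scheme.* Relative to the invariant measure, the density of $S$ given $\Sigma$ is a constant times $\det(\Sigma^{-1}S)^Ne^{-N\operatorname{tr}\Sigma^{-1}S}$. By invariance, it integrates to one in either variable. Jensen's inequality gives $h_*(S\mid v)\ge h_*(\Sigma\mid v)$. Hence
$$TC_T\ge H-I(v;A)-h_*(W). \tag{17}$$

Let $u_k=-\log v_k$ and $V_0=\sum_k\operatorname{Var}u_k$. We have $\|x_k\|^2=v_k\gamma_k$, where $\gamma_k$ is Gamma with shape $T$. Standard bounds give
$$\operatorname{Var}\log\gamma_k\le\frac1T+\frac1{T^2},\qquad h(\log\gamma_k)\ge\frac12\log\frac{2\pi e}T .$$
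Data processing, the Gaussian entropy bound and concavity now yield
$$I(v;A)\le\sum_k\big[h(\log\|x_k\|^2)-h(\log\gamma_k)\big]\le\frac T2\log\Big(1+\frac1T+V_0\Big). \tag{18}$$

*5) The powers fluctuate little.* On the convex set $u_1>\dots>u_T>\log\lambda$, the vector $u$ has density proportional to
$$\prod_{i<j}\sinh^2\frac{u_i-u_j}2\;\prod_ke^{-e^{u_k}}.$$
The Hessian $\mathcal H$ of its negative logarithm has quadratic form
$$\sum_ke^{u_k}\xi_k^2+\sum_{i<j}\frac{(\xi_i-\xi_j)^2}{2\sinh^2((u_i-u_j)/2)} .$$
The Brascamp–Lieb inequality [17] states that $\operatorname{Var}f\le\mathbb E[\nabla f^{\mathsf T}\mathcal H^{-1}\nabla f]$. Therefore $V_0\le\mathbb E\operatorname{tr}\mathcal H^{-1}$. Keeping only the first sum gives $V_0\le\sum_k\mathbb Ev_k=\rho$.

If $T\ge\rho(1+\rho)$, then $\delta=\lambda^{-1/2}\le1$. Divide $[\log\lambda,\infty)$ into bins of length $\delta$, indexed by $j\ge0$, and drop interactions between different bins. Within a bin, every interaction weight is at least $\delta^{-2}$. A bin $j$ containing $n$ points thus gives a block that dominates
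$$\lambda e^{j\delta}I+\delta^{-2}(nI-\mathbf 1\mathbf 1^{\mathsf T}).$$
The inverse of this block has trace at most $e^{-j\delta}/\lambda+\delta^2$.

At most $1+\delta^{-1}\log(1+a_1')$ bins are occupied, and $\mathbb Ea_1'\le T\rho$. Consequently,
$$V_0\le\frac2{\lambda\delta}+\delta\big(1+\log(1+T\rho)\big)=\frac{3+\log(1+T\rho)}{\sqrt\lambda}.$$
Together with (17), (18) and the lower bound on $\lambda$, this proves Theorem 1.

*6) The closed form.* Take $a_-=0$ and $a_+=c^{-2}-1$. Then $\kappa=1$ and $\ell=2c^2/(1-c)$. Expanding (15) at infinity gives (10), and
$$\frac{d\rho}{dc}=\frac{(1+c)^2(c-2)}{8c^3}<0 .$$

We have $H=\min_{\lambda'}\{\log J(\lambda')+\lambda'T\rho\}$. Proposition 2 and convexity give $\lambda/T\to\ell$ and $(H-\log\omega_T)/T^2\to\mathcal E(\mu)$. By (3) and (9),
$$\frac{C_K}T=\frac12\log\frac NT+\frac14+\mathcal E(\mu)+o(1).$$

Since $\mu$ maximizes $\mathcal E$ at mean $\rho$ with multiplier $\ell$, we have $d\mathcal E/d\rho=\ell$. Equivalently,
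$$\frac{d\mathcal E}{dc}=-\frac1{1-c}-\frac1{2c}-\frac{1+c}4 .$$
Among probability measures on $[0,\infty)$ with mean $\rho$, the largest value of $\iint\log|x-y|$ is $\log\rho-\frac12$, attained by the Marchenko–Pastur law [15]. Also $0\le\int\log(1+x)\le\rho$. Hence $\mathcal E-\log\rho\to-\frac12$ as $\rho\to0$. This fixes the constant of integration and gives (11). The last claim of Corollary 1 follows directly from (9). ∎

### D. Proof of Theorem 2

We use the Marchenko–Pastur theorem [18] in the following form. Suppose that the $\theta_k$ stay in a compact subset of $(0,\infty)$ and $\frac1T\sum_k\delta_{\theta_k}\to\nu$. For the profile $v_k=1/(T\theta_k)$, the spectral distribution of $A$ converges to the law whose Cauchy transform solves
$$x=\frac1{G(x)}+\int\frac{\nu(d\theta)}{\theta-G(x)} \tag{19}$$
near infinity. We first construct a positive $\nu$ for which the solution is (15).

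*1) A rational parametrization.* Substitute
$$x(t)=a_++\frac{a_+-a_-}{t^2-1}.$$
The half-plane $\operatorname{Re}t>0$ corresponds to the complement of $[a_-,a_+]$. The function (15) becomes a real rational function $g(t)$ of degree three, with
$$g(-t)=\ell+\frac1{1+x(t)}-g(t).$$
Its poles are $t_0$, $-t_0$ and $-t_1$, where $0<t_0<t_1<1$. Since $x'(t)<0$ on $(0,1)$,
$$g(t)=\text{const}-\frac\alpha{t-t_0}-\frac\alpha{t+t_0}+\frac\beta{t+t_1},\qquad\alpha,\beta>0 .$$

The equation $g'(t)=0$ is equivalent to $\varphi(t)=2\alpha/\beta$. Near $t=-1$ we have $g=\ell+O(x^{-2})$, so $-1$ is a critical point and $2\alpha/\beta=\varphi(-1)$.

The function $\varphi$ is infinite at $-t_1$ and vanishes at $\pm t_0$. By (12), there are three more critical points, ordered as
$$-1<-t_1<c_1<-t_0<c_2<c_3<t_0 .$$
A rational function of degree three has only four critical points. These are therefore all of them, and they are simple.

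*2) A domain of univalence.* We use the description of such functions by their real loci, as in [19]. In the upper half-plane, the set $\{\operatorname{Im}g=0\}$ has no singular points. By the maximum principle it has no closed loops. It therefore consists of two disjoint arcs that pair up the four critical points.

An arc from $c_2$ to $c_3$ would bound a region with no pole on its boundary. This contradicts the maximum principle. Since the arcs do not cross, one of them joins $-1$ to $c_3$.

At nonzero points of the imaginary axis, $g$ is nonreal, because the density of $\mu$ is positive. The open arc therefore lies in the second quadrant.

Let $\Gamma$ be this arc together with its reflection in the real axis. Let $\Omega$ be the exterior of $\Gamma$, including $\infty$. The function $g$ is real on $\Gamma$ and has exactly one pole in $\Omega$, namely $t_0$. By the argument principle, it maps $\Omega$ conformally onto the complement of the compact interval $\mathcal I=g(\Gamma)$.

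This interval contains $g(-1)=\ell>0$ and excludes $g(1)=0$, so $\mathcal I\subset(0,\infty)$. The residue at $t_0$ is negative, so the upper half of $\Omega$ maps to the upper half-plane.

*3) The power profile.* For $\theta\notin\mathcal I$, define
$$R(\theta)=x(g^{-1}(\theta))-\frac1\theta .$$
The singularity at $\theta=0$ is removable, with $R(0)=\rho$. At infinity, $R(\theta)\sim-\kappa/\theta$. The only unbounded boundary behavior is $O(|\theta-\ell|^{-1/2})$ at the endpoint $\ell$.

In the second quadrant, $\operatorname{Im}x(t)>0$. Hence $\operatorname{Im}R(\theta+i0)>0$ inside $\mathcal I$. Cauchy's formula now gives
$$R(z)=\int\frac{\nu(d\theta)}{\theta-z},\qquad \nu(d\theta)=\frac1\pi\operatorname{Im}R(\theta+i0)\,d\theta .$$
The measure $\nu$ is positive, has mass $\kappa$, and satisfies (19) and $\int\theta^{-1}d\nu=\rho$.

Choose the $\theta_k$ as $K$ equally spaced quantiles of $\nu$. Rescale them by a common factor tending to one so that $\sum_kv_k=\rho$. The positive eigenvalues of $A$ then have limiting measure $\mu$.

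*4) Equal limiting spectra give small divergence.* Let $\lambda=T\ell$ and $\Theta=\operatorname{diag}(\theta_k)$. Both $P_A$ and $q_\lambda$ are unitarily invariant. The positive eigenvalues under $P_A$ are those of a $K\times K$ Wishart matrix with $T$ degrees of freedom and covariance $\operatorname{diag}(v)$. Comparing its density with (5) gives
$$\log\frac{dP_A}{dq_\lambda}=\text{const}+F(a)-(T-K)\sum_i\log a_i,$$
where
$$F(a)=\log\int_{U(K)}e^{-T\operatorname{tr}(\Theta U\operatorname{diag}(a)U^H)}dU+T\sum_i\big[\log(1+a_i)+\ell a_i\big].$$
The function $F$ is $O(T)$-Lipschitz in the $\ell^1$ norm.

Let $a$ and $a'$ be independent ordered spectra drawn from $P_A$ and $q_\lambda$. Adding the reverse divergence cancels the constant:
$$D(P_A\|q_\lambda)\le D(P_A\|q_\lambda)+D(q_\lambda\|P_A)\le O(T)\,\mathbb E\|a-a'\|_1+(T-K)\,\mathbb E\sum_i(\log a_i'-\log a_i). \tag{20}$$

Both empirical measures converge to $\mu$, and so do their expected first moments. Hence $\mathbb E\|a-a'\|_1=o(T)$.

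For any $\delta>0$, the function $\log\max(x,\delta)$ is Lipschitz and
$$\log\max(x,\delta)-\delta/x\le\log x\le\log\max(x,\delta).$$
The inverse Wishart moment gives
$$\mathbb E\sum_ia_i^{-1}=\frac T{T-K}\sum_k\theta_k=O(T).$$
The last expectation in (20) is therefore at most $o(T)+O(\delta T)$. Letting $\delta\to0$ shows that $D(P_A\|q_\lambda)=o(T^2)$.

By Proposition 1, this profile is within $o(T^2)$ of the cooperative upper bound $L_N$. Evaluating $L_N$ with Proposition 2 and the expansion of $\omega_n$ gives (13).

*5) Loads below one half.* Fix $\kappa\in(0,1/2)$, and put $b_\pm=\ell a_\pm$ and $s=\sqrt{(\ell+b_-)(\ell+b_+)}$. Equations (6) become
$$(1+1/s)\sqrt{b_-b_+}=2(1-\kappa),\qquad b_-+b_+=2+2\ell/s .$$
At $\ell=0$, they have the solution $b_\pm=1\pm2\sqrt{\kappa(1-\kappa)}$. These values are positive and distinct, so the Jacobian is nonsingular. The implicit function theorem gives a continuous solution for all small $\ell>0$. As $\ell\to0$, we have $\rho\ge\kappa a_-\to\infty$, so every large $\rho$ occurs.

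In this limit, $t_0$ and $t_1$ tend to a common value $t_*\in(0,1)$. For $t\ne-t_*$,
$$\varphi(t)\to\frac{(t-t_*)^2}{t^2+t_*^2}.$$
The limit function is less than $2$ at $t=-1$ and approaches $2$ as $t\downarrow-t_*$. A fixed $t\in(-t_*,0)$ close to $-t_*$ therefore satisfies (12) for all small $\ell$. ∎

## References

[1] H. Q. Ngo, H. A. Suraweera, M. Matthaiou, and E. G. Larsson, "Multipair full-duplex relaying with massive arrays and linear processing," arXiv:1405.1063, 2014.

[2] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, 2010.

[3] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, 1999.

[4] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, 2002.

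[5] W. Yang, G. Durisi, and E. Riegler, "On the capacity of large-MIMO block-fading channels," *IEEE J. Sel. Areas Commun.*, 2013.

[6] S. Yang and R. Combes, "From Bayesian asymptotics to general large-scale MIMO capacity," arXiv:2504.13325, 2025.

[7] B. S. Clarke and A. R. Barron, "Jeffreys' prior is asymptotically least favorable under entropy risk," *J. Statist. Plann. Inference*, 1994.

[8] S. Shamai and T. L. Marzetta, "Multiuser capacity in block fading with no channel state information," *IEEE Trans. Inf. Theory*, 2002.

[9] F. Rusek, A. Lozano, and N. Jindal, "Mutual information of IID complex Gaussian signals on block Rayleigh-faded channels," *IEEE Trans. Inf. Theory*, 2012.

[10] R. Devassy, G. Durisi, J. Östman, W. Yang, T. Eftimov, and Z. Utkovski, "Finite-SNR bounds on the sum-rate capacity of Rayleigh block-fading multiple-access channels with no a priori CSI," arXiv:1501.01957, 2015.

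[11] T. Hasebe and K. Szpojankowski, "On free generalized inverse Gaussian distributions," *Complex Anal. Oper. Theory*, 2019.

[12] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge Univ. Press, 2011.

[13] D. Barber and F. Agakov, "The IM algorithm: A variational approach to information maximization," *Proc. NIPS*, 2003.

[14] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Springer, 2004.

[15] F. Hiai and D. Petz, *The Semicircle Law, Free Random Variables and Entropy*, Amer. Math. Soc., 2000.

[16] R. Vershynin, *High-Dimensional Probability*, Cambridge Univ. Press, 2018.

[17] H. J. Brascamp and E. H. Lieb, "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation," *J. Funct. Anal.*, 1976.

[18] V. A. Marchenko and L. A. Pastur, "Distribution of eigenvalues for some sets of random matrices," *Math. USSR-Sb.*, 1967.

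[19] A. Eremenko and A. Gabrielov, "Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry," *Ann. of Math.*, 2002.
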